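\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[left=3.2cm,right=3.2cm,top=3.6cm,bottom=3.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T^d}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of sharp non-uniqueness]{A short proof of sharp non-uniqueness for stochastic Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

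\begin{abstract}
Chen, Dong and Zhu proved that the Navier-Stokes equations on $\T$, $d\geq2$, with additive trace class noise have infinitely many global probabilistically strong solutions for every $L^2$ initial datum. Up to the solution of the linear equation, these solutions approximate a prescribed field in $C_tW^{-1,1}\cap L^p_tL^\infty\cap L^1_tW^{1,r}$ for any $p<2$ and $r<\infty$. We give a short, self-contained proof of this theorem, which also covers the Euler equations. The solution is obtained by adding a series of deterministic pulses, each multiplied by the indicator of an event that is known before the pulse starts. No mollification, geometric lemma, Mikado flow, stopping time or moment of order above two is needed. As a by-product, the approximation holds uniformly on the probability space and on the whole half-line.
\end{abstract}
\maketitle

\section{Introduction}

By the Ladyzhenskaya-Prodi-Serrin criteria, weak solutions of the Navier-Stokes equations are unique in $L^2_tL^\infty$. Cheskidov and Luo \cite{CL22} showed that this fails in $L^p_tL^\infty$ for every $p<2$ and in every dimension $d\geq2$. Their proof is by convex integration, a method brought to the Euler equations by De Lellis and Sz\'ekelyhidi \cite{DLS09} and to the Navier-Stokes equations by Buckmaster and Vicol \cite{BV19}.

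A random force adds two difficulties: the solution has to be adapted, and the noise is unbounded. Breit, Feireisl and Hofmanov\'a \cite{BFH20} and Hofmanov\'a, Zhu and Zhu \cite{HZZ24,HZZ23} control the noise by stopping times. Chen, Dong and Zhu \cite{CDZ} measure the Reynolds stress in expectation instead, and in this way they extend the theorem of \cite{CL22} to additive noise. Related results for the stochastic MHD and hyperviscous equations were obtained later in \cite{CLZ24,CZZ24}. In \cite{CDZ} the amplitudes of the perturbation are nonlinear functions of a mollified random stress. One therefore has to estimate their derivatives, propagate moments of all orders, and balance five parameters against eight error terms.

In this paper we reprove the main theorem of \cite{CDZ} without random amplitudes. The argument rests on two observations.

First, modulo pressure, the stress to be generated is an $L^1$-limit of finite sums of tensors
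\begin{equation}\label{elementary}
\one_A\,\one_{[s,s']}(t)\,a(x)^2\,\xi\otimes\xi,\qquad A\in\mathscr F_s,\quad a\in C^\infty(\T),\quad \xi\in\mathbb Z^d .
\end{equation}
This is the density of simple processes, familiar from the construction of the It\^o integral, combined with the spectral theorem. Since $\one_A^2=\one_A$, the indicator passes through the nonlinearity. So it is enough to generate one deterministic, time-independent, rank-one stress on one time interval.

Second, such a stress is generated by a single modulated shear flow $V(x)$, switched on with amplitude $\theta$ for a fraction $\theta^{-2}$ of the time. The time derivative costs $\theta\|V\|_{W^{-1,m}}$ and the viscosity costs $\theta^{-1}\|V\|_{W^{1,r}}$. Only the product of these two numbers matters, and concentration in one variable makes it small as soon as $1/m+1/r>1$. The resulting pulse vanishes at both ends of its interval. Hence the initial datum is preserved, and each interval $[n,n+1]$ can be treated separately.

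Several ideas are taken from earlier work. The outer iteration, with the stress measured in $L^1$ of all variables, is that of \cite{CDZ}. Concentration in time and the temporal corrector in Lemma \ref{lem:pulse} are due to Cheskidov and Luo \cite{CL21,CL22}. Concentration in space comes from \cite{BV19,MS18}, and concentrated shear flows were used by Beekie, Buckmaster and Vicol \cite{BBV20}. Replacing a force by short bursts of modulated shear flows goes back to Shnirelman \cite{Shn97}, and removing one rank-one term at a time goes back to Nash \cite{Nas54}; see also \cite{BCK24}. Freezing random coefficients on time intervals in order to keep adaptedness appears in \cite{BFH20}, where the approximation is uniform and relies on stopping times and measurable selection. Our contribution is the reduction to \eqref{elementary} and the short construction that it allows. Apart from basic measure theory, the proof uses only Mikhlin's multiplier theorem and the solvability of the linear stochastic equation.

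\subsection{Main Results}
On $\T=\mathbb R^d/\mathbb Z^d$, $d\geq2$, we consider
\begin{equation}\label{SNS}
\left\{\begin{aligned}
&{\rm d}u=\big(-\dv(u\otimes u)+\nu\Delta u-\nabla\pi\big)\dd t+{\rm dW},\\
&\dv u=0,\qquad u(0)=u_0 .
\end{aligned}\right.
\end{equation}
In this subsection $\nu=1$. The noise ${\rm W}$ is a $GG^*$-Wiener process on a given probability space $(\Omega,\mathscr F,\mathbb P)$, where $G$ is a Hilbert-Schmidt operator on $L^2$, and $(\mathscr F_t)_{t\geq0}$ is its normal filtration.

\begin{definition}\label{def:sol}
Let $u_0\in L^2_\sigma$. A global probabilistically strong and analytically weak solution of \eqref{SNS}, or simply a solution, is an adapted process $u$ whose paths are almost surely divergence free, belong to $C([0,\infty);W^{-1,1})\cap L^2_{loc}([0,\infty);L^2)$, and satisfy
\[
\langle u(t),\varphi\rangle=\langle u_0,\varphi\rangle+\int_0^t\big(\langle u\otimes u,\nabla\varphi\rangle+\nu\langle u,\Delta\varphi\rangle\big)\dd s+\langle{\rm W}(t),\varphi\rangle
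\]
for all $t\geq0$ and $\varphi\in C^\infty_\sigma(\T)$.
\end{definition}

Let $\bP$ be the Helmholtz projection. As in \cite{CDZ}, solutions are compared with the solution of the damped linear equation,
\begin{equation}\label{def:z}
z(t):=e^{t(\nu\Delta-1)}u_0+\int_0^te^{(t-s)(\nu\Delta-1)}\bP\,{\rm dW}(s).
\end{equation}
Let $\mathcal C^1_{0,\sigma}$ be the set of divergence free $C^1$ fields $w$ on $[0,\infty)\times\T$ that are bounded together with their first derivatives and vanish at $t=0$. On the torus it is customary to take $u_0$, ${\rm W}$ and $w$ with zero spatial mean. We need only the following consequence of this convention, which we assume throughout and which is necessary by Remark \ref{rem:mean}:
\begin{equation}\label{mean}
\int_{\T}w(t)\dd x=\int_0^t\int_{\T}z\dd x\dd s,\qquad t\geq0 .
\end{equation}

The first part of the next statement is \cite[Theorem 1.3]{CDZ}. The norms are defined in Section \ref{sec:not}.

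\begin{theorem}\label{thm:main}
Let $\varepsilon>0$, $1\leq\alpha,r<\infty$, $1\leq p<2$, $u_0\in L^2_\sigma$ and $w\in\mathcal C^1_{0,\sigma}$. Then \eqref{SNS} has a solution $u$ such that
\begin{gather}
u-z\in\bar L^2(\Omega,L^2_sL^2)\cap\bar L^\alpha(\Omega;Z^{p,r})\cap\mathbf E_p,\label{reg}\\
\|u-(w+z)\|_{\bar L^\alpha(\Omega;Z^{p,r})}+\|u-(w+z)\|_{\mathbf E_p}<\varepsilon.\label{close}
\end{gather}
In particular, infinitely many solutions start from $u_0$.

Moreover, there are countably many events $A_j$ and deterministic fields $\omega_j$ such that
\begin{equation}\label{series}
u=w+z+\sum_j\one_{A_j}\omega_j,\qquad\sum_j\|\omega_j\|_Z\leq\frac\varepsilon3 .
\end{equation}
\end{theorem}

\begin{remark}\label{rem:mean}
The convention on means is left implicit in \cite{CDZ}. Constant test functions show that every solution satisfies $\int_{\T}(u-z)(t)\dd x=\int_0^t\int_{\T}z\dd x\dd s$. The $W^{-1,1}$-norm dominates the mean, so \eqref{close} can hold for all $\varepsilon$ only if \eqref{mean} holds. The existence of infinitely many solutions needs no condition on the means; see Remark \ref{rem:anymean}.
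\end{remark}

For more regular data the solutions themselves lie in $L^p_tL^\infty$, as in \cite[Corollary 1.5]{CDZ}.

\begin{corollary}\label{cor}
Let $1\leq\alpha<\infty$ and $1\leq p<2$. Suppose that ${\rm W}$ has zero spatial mean, that ${\rm Tr}[G^*(1-\Delta)^\beta G]<\infty$ for some $\beta>d/2-1$, and that $u_0\in L^2_\sigma\cap L^{p_1}$ for some $p_1>pd/2$. Then \eqref{SNS} has infinitely many solutions in $\bar L^\alpha(\Omega,L^p_sL^\infty)$.
\end{corollary}

The range $p<2$ is optimal, because pathwise uniqueness holds in $L^2_tL^\infty$ by \cite[Theorem 1.6]{CDZ}. That criterion is a separate result, which we neither use nor reprove.

\subsection{Application to the stochastic Euler equations}
The proof of Theorem \ref{thm:main} uses no parabolic smoothing, and we write it for $\nu\in\{0,1\}$. It therefore also gives the following result, which contains \cite[Theorem 1.7]{CDZ}.

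\begin{theorem}\label{thm:euler}
Theorem \ref{thm:main} remains true with $\nu=0$ in \eqref{SNS} and \eqref{def:z}.
\end{theorem}

\subsection{Notations}\label{sec:not}
The subscript $\sigma$ means divergence free. Matrices carry the Frobenius norm, and $(\dv S)_i=\sum_j\partial_jS_{ij}$. We set $\|f\|_{W^{s,m}}:=\|(1-\Delta)^{s/2}f\|_{L^m}$. This norm increases with $m$, since $\T$ has volume one. For an interval $I$ we write $L^p_IY=L^p(I;Y)$ and
\[
\|f\|_{Z_I}:=\sup_{t\in I}\|f(t)\|_{W^{-1,1}}+\|f\|_{L^p_IL^\infty}+\|f\|_{L^1_IW^{1,r}} .
\]
The Banach space $Z_I$ consists of the $f\in C(I;W^{-1,1})$ for which this norm is finite, and $Z:=Z_{[0,\infty)}$. The spaces in Theorem \ref{thm:main} are given by the norms
\begin{gather*}
\|f\|_{\bar L^\alpha(\Omega;Z^{p,r})}:=\sup_{s\geq0}\big(\E\|f\|^\alpha_{Z_{[s,s+1]}}\big)^{1/\alpha},\qquad
\|f\|_{\bar L^\alpha(\Omega,L^p_sY)}:=\sup_{s\geq0}\big(\E\|f\|^\alpha_{L^p_{[s,s+1]}Y}\big)^{1/\alpha},\\
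\|f\|_{\mathbf E_p}:=\sup_{s\geq0}\|f\|_{L^p_{[s,s+1]}L^2(\Omega;L^\infty)} .
\end{gather*}

Given $I=[n,n+1]$, let $\mathscr P$ be the predictable $\sigma$-field on $\Omega\times(n,n+1]$. It is generated by the sets $A\times(s,s']$ with $n\leq s<s'\leq n+1$ and $A\in\mathscr F_s$. We denote by $\mathbb L^1$ and $\mathbb L^2$ the Lebesgue spaces of the measure $\mathbb P\otimes{\rm d}t\otimes{\rm d}x$ on $\mathscr P\otimes\mathscr B(\T)$. Recall that continuous adapted processes are predictable.

A \emph{pulse} on a compact interval $J$ is a deterministic divergence free field in $C^\infty(J\times\T)$ that vanishes at both endpoints of $J$. We extend it by zero to all other times. The anti-divergence $\mathcal R$ and the standard bounds \eqref{CZ} are recalled in Appendix \ref{app}.

\subsection{Organization of the paper}
Section \ref{sec:thm} states the iteration step, Proposition \ref{prop}, and deduces the results above from it. Section \ref{sec:con} decomposes the stress and constructs the pulses. Section \ref{sec:prop} adds up the pulses and proves Proposition \ref{prop}.

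\section{Proof of Theorem \ref{thm:main}}\label{sec:thm}

From now on $\nu\in\{0,1\}$, $p$ and $r$ are fixed. Increasing $r$ strengthens the theorem, so we assume $r\geq2$.

The semigroup in \eqref{def:z} is a contraction semigroup on $L^2$. By the standard linear theory \cite[Chapters 5 and 6]{DPZ14}, $z$ is an adapted process with continuous paths in $L^2_\sigma$, and almost surely
\begin{equation}\label{weakz}
\langle z(t),\varphi\rangle=\langle u_0,\varphi\rangle+\int_0^t\langle z,\nu\Delta\varphi-\varphi\rangle\dd s+\langle{\rm W}(t),\varphi\rangle,\qquad t\geq0,\quad\varphi\in C^\infty_\sigma(\T).
\end{equation}
It\^o's isometry gives
\begin{equation}\label{boundz}
\sup_{t\geq0}\E\|z(t)\|_{L^2}^2\leq\|u_0\|_{L^2}^2+\tfrac12{\rm Tr}[G^*G].
\end{equation}

Fix $I=[n,n+1]$ with an integer $n\geq0$. We relax the equation for $v=u-z$ to
\begin{equation}\label{Rey}
\partial_tv-\nu\Delta v+\bP\dv\big[(v+z)\otimes(v+z)\big]=z+\bP\dv R .
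\end{equation}
This means that almost surely, for all $t\in I$ and $\varphi\in C^\infty_\sigma(\T)$,
\begin{equation}\label{weakRey}
\langle v(t)-v(n),\varphi\rangle=\int_n^t\Big(\big\langle(v+z)\otimes(v+z)-R,\nabla\varphi\big\rangle+\nu\langle v,\Delta\varphi\rangle+\langle z,\varphi\rangle\Big)\dd s .
\end{equation}
We call $(v,R)$ an \emph{admissible pair} on $I$ if \eqref{Rey} holds, $R\in\mathbb L^1$ is symmetric, and $v$ is an adapted divergence free process with Lipschitz paths on $I\times\T$ and $\sup_{t\in I}\E\|v(t)\|_{L^2}^2<\infty$.

Our first pair is
\begin{equation}\label{start}
v^{(0)}:=w,\qquad R^{(0)}:=(w+z)\otimes(w+z)+\mathcal R\big(\partial_tw-\nu\Delta w-z\big).
\end{equation}
The argument of $\mathcal R$ is adapted, continuous in $W^{-1,2}$ and divergence free, and it has zero mean by \eqref{mean}. Hence \eqref{Rey} holds. By \eqref{boundz} and \eqref{CZ} we have $\|R^{(0)}\|_{\mathbb L^1}\leq K$ with $K$ independent of $n$, so the pair is admissible.

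\begin{proposition}[Main Iteration]\label{prop}
Let $(v,R)$ be admissible on $I$ and let $\delta>0$. There are finitely many pulses $\omega_j$ on intervals $[s_j,s_j']\subset I$, events $A_j\in\mathscr F_{s_j}$ and a stress $\widetilde R$ such that, with $\omega:=\sum_j\one_{A_j}\omega_j$, the pair $(v+\omega,\widetilde R)$ is admissible on $I$ and
\begin{equation}\label{iter}
\sum_j\|\omega_j\|_Z\leq\delta,\qquad\|\widetilde R\|_{\mathbb L^1}\leq\delta,\qquad\|\omega\|_{\mathbb L^2}^2\leq2d\,\|R\|_{\mathbb L^1}+\delta .
\end{equation}
\end{proposition}

We prove this in Sections \ref{sec:con} and \ref{sec:prop}.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:euler}]
On each $I=[n,n+1]$ we start from \eqref{start} and apply Proposition \ref{prop} repeatedly, with $\delta_q:=\varepsilon2^{-n-1}4^{-q}$ at step $q\geq1$. This gives admissible pairs $(v^{(q)},R^{(q)})$. Setting $\delta_0:=K$, we have $\|R^{(q)}\|_{\mathbb L^1}\leq\delta_q$ and $\|v^{(q)}-v^{(q-1)}\|_{\mathbb L^2}^2\leq2d\,\delta_{q-1}+\delta_q$. Therefore
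\begin{equation}\label{sum}
\sum_{q\geq1}\Big(\|v^{(q)}-v^{(q-1)}\|_{\mathbb L^2}+\|R^{(q)}\|_{\mathbb L^1}\Big)\leq K'
\end{equation}
with $K'$ independent of $n$.

List the pulses and events from all $n$ and $q$ as $(\omega_j,A_j)$. Then
\[
\sum_j\|\omega_j\|_Z\leq\sum_{n\geq0}\sum_{q\geq1}\varepsilon2^{-n-1}4^{-q}=\frac\varepsilon3 .
\]
So $y:=\sum_j\one_{A_j}\omega_j$ converges in $Z$ at every point of $\Omega$. The process $y$ is adapted, divergence free and continuous in $W^{-1,1}$, and it vanishes at integer times. Put $v:=w+y$ and $u:=v+z$, so that \eqref{series} holds.

On each $I$ we have $v^{(q)}\to v$ in $Z_I$. By \eqref{sum}, almost surely also $v^{(q)}\to v$ in $L^2_IL^2$ and $R^{(q)}\to0$ in $L^1_IL^1$. Hence $v$ satisfies \eqref{weakRey} with $R=0$. We sum these identities over consecutive intervals, use $v(0)=0$ and add \eqref{weakz}. This shows that $u$ is a solution.

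Every interval $[s,s+1]$ is covered by two of the intervals $I$, so \eqref{sum} gives $y\in\bar L^2(\Omega,L^2_sL^2)$. Since the $\omega_j$ are deterministic, the triangle inequality bounds each of $\|y\|_{\bar L^\alpha(\Omega;Z^{p,r})}$ and $\|y\|_{\mathbf E_p}$ by $\sum_j\|\omega_j\|_Z\leq\varepsilon/3$. This proves \eqref{close}. It also proves \eqref{reg}, because $w$ belongs to all three spaces.

Finally, fix $w_*\in\mathcal C^1_{0,\sigma}$ with zero mean and $\|w_*\|_{L^p_{[0,1]}L^\infty}=1$. For $i\in\mathbb N$ let $u_i$ be the solution obtained from $w+iw_*$ with $\varepsilon=1$. By \eqref{series}, $\|u_i-u_{i'}\|_{L^p_{[0,1]}L^\infty}\geq1/3$ almost surely whenever $i\neq i'$.
\end{proof}

\begin{remark}\label{rem:anymean}
If \eqref{mean} fails, add to $w$ the spatially constant adapted process $\int_0^t\int_{\T}z\dd x\dd s-\int_{\T}w(t)\dd x$. Then \eqref{start} is again admissible on every $I$, although $K$ and $K'$ may now depend on $n$. The same proof gives infinitely many solutions for arbitrary $u_0\in L^2_\sigma$ and $G$.
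\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
The field $w=(1-e^{-t})\int_{\T}u_0\dd x$ satisfies \eqref{mean}. By Theorem \ref{thm:main} it remains to check that $z\in\bar L^\alpha(\Omega,L^p_sL^\infty)$, and we may take $\alpha\geq2$. The first term in \eqref{def:z} is bounded in $L^\infty$ by $C(1+t^{-d/(2p_1)})\|u_0\|_{L^{p_1}}$. This function is bounded in $L^p(s,s+1)$ uniformly in $s$, since $pd<2p_1$. For the second term $z_1$, It\^o's isometry and Plancherel's theorem give
\[
\E\|z_1(t)\|^2_{W^{\beta+1,2}}\leq\tfrac12{\rm Tr}[G^*(1-\Delta)^\beta G].
\]
As $z_1(t)$ is Gaussian and $W^{\beta+1,2}\subset L^\infty$, we get $\sup_t\E\|z_1(t)\|_{L^\infty}^\alpha<\infty$. H\"older's inequality in time finishes the proof.
\end{proof}

\section{Construction of the Iteration}\label{sec:con}

This section contains three lemmas. The first reduces a random stress to tensors of the form \eqref{elementary}. The other two are deterministic and generate one such tensor. We fix $m\in(1,2)$ so close to $1$ that
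\begin{equation}\label{mr}
\frac1m+\frac1r>1 .
\end{equation}

\subsection{Decomposition of the Stress}

\begin{lemma}\label{lem:dense}
Let $Q\in\mathbb L^1$ take values in the positive semidefinite symmetric matrices. Then $Q$ is an $\mathbb L^1$-limit of finite sums of tensors \eqref{elementary} with $n\leq s<s'\leq n+1$.
\end{lemma}

\begin{proof}
The closure $\mathcal K$ of the set of these sums is a closed convex cone. The function $Q$ is an $\mathbb L^1$-limit of simple functions with positive semidefinite values. By the spectral theorem each such value is a sum of matrices $\xi\otimes\xi$ with $\xi\in\mathbb R^d$, and positive multiples of integer vectors are dense in $\mathbb R^d$. So it suffices to show that $\one_B\,\xi\otimes\xi\in\mathcal K$ for $\xi\in\mathbb Z^d$ and $B\in\mathscr P\otimes\mathscr B(\T)$.

Consider the sets $A\times(s,s']\times U$ with $A\in\mathscr F_s$ and $U\subset\T$ Borel. Their finite disjoint unions form an algebra that generates $\mathscr P\otimes\mathscr B(\T)$, so they approximate $B$ in measure. We may thus assume $B=A\times(s,s']\times U$. Now take smooth functions $a_i\to\one_U$ in $L^2(\T)$. Then $a_i^2\to\one_U$ in $L^1(\T)$, and the claim follows.
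\end{proof}

\subsection{Stationary Shear Flows}

\begin{lemma}\label{lem:shear}
Let $a\in C^\infty(\T)$, $\xi\in\mathbb Z^d$, $S:=a^2\xi\otimes\xi$ and $\eta>0$. There are a smooth divergence free field $V$ on $\T$ with zero mean and a number $\theta\geq1$ such that
\begin{gather}
\|V\|_{L^2}\leq\|a\xi\|_{L^2}+\eta,\qquad\|\dv(V\otimes V-S)\|_{W^{-1,m}}\leq\eta,\label{V1}\\
\theta\|V\|_{W^{-1,m}}+\theta^{1-2/p}\|V\|_{L^\infty}+\theta^{-1}\|V\|_{W^{1,r}}\leq\eta .\label{V2}
\end{gather}
\end{lemma}

\begin{proof}
Since $d\geq2$, there is $k\in\mathbb Z^d\setminus\{0\}$ with $k\cdot\xi=0$. For $b\in C^\infty(\T)$ the field
\[
Db:=|k|^{-2}\big((k\cdot\nabla b)\,\xi-(\xi\cdot\nabla b)\,k\big)
\]
is divergence free and has zero mean. If $\psi$ is a smooth $1$-periodic function and $\lambda\in\mathbb N$, then
\begin{equation}\label{key}
\lambda^{-1}D\big(b\,\psi(\lambda k\cdot x)\big)=b\,\psi'(\lambda k\cdot x)\,\xi+\lambda^{-1}\psi(\lambda k\cdot x)\,Db .
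\end{equation}
Moreover, $\psi(\lambda k\cdot x)$ has the same Lebesgue norms on $\T$ as $\psi$ has on $(0,1)$.

Let $\phi$ be a smooth $1$-periodic function with $\|\phi'\|_{L^2}=1$, to be chosen at the end. We set
\[
V:=\lambda^{-1}D\big(a\,\phi(\lambda k\cdot x)\big),\qquad\theta:=\lambda\,\big(\|\phi''\|_{L^r}/\|\phi\|_{L^m}\big)^{1/2}
\]
and let $\lambda\to\infty$. Below, $O(\cdot)$ is uniform in $x$, with constants that may depend on $\phi$.

By \eqref{key}, $V=a\,\phi'(\lambda k\cdot x)\,\xi+O(\lambda^{-1})$. The function $(\phi')^2-1$ has zero mean, so it has a periodic primitive $\chi$. Using \eqref{key} once more, we get
\[
V\otimes V-S=a^2\chi'(\lambda k\cdot x)\,\xi\otimes\xi+O(\lambda^{-1})
=\xi\otimes\lambda^{-1}D\big(a^2\chi(\lambda k\cdot x)\big)+O(\lambda^{-1}).
\]
The first term on the far right has zero mean and zero divergence. Integrating the trace gives $\|V\|_{L^2}^2=\|a\xi\|_{L^2}^2+O(\lambda^{-1})$. Taking the divergence and using \eqref{CZ} gives $\|\dv(V\otimes V-S)\|_{W^{-1,m}}=O(\lambda^{-1})$. So \eqref{V1} holds for all large $\lambda$.

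Next, $\nabla V=\lambda a\,\phi''(\lambda k\cdot x)\,\xi\otimes k+O(1)$. Together with the definition of $V$ and \eqref{CZ}, this yields
\[
\|V\|_{W^{-1,m}}\leq C\lambda^{-1}\|\phi\|_{L^m},\qquad\|V\|_{L^\infty}=O(1),\qquad\|V\|_{W^{1,r}}\leq C\lambda\|\phi''\|_{L^r}+O(1),
\]
where $C$ depends neither on $\phi$ nor on $\lambda$. Since $\theta\to\infty$ and $p<2$, the left side of \eqref{V2} is at most
\begin{equation}\label{product}
2C\big(\|\phi\|_{L^m}\|\phi''\|_{L^r}\big)^{1/2}+o(1).
\end{equation}

It remains to choose $\phi$. Fix $\phi_0\in C_c^\infty((0,1))$ with $\|\phi_0'\|_{L^2}=1$. For $\mu\geq1$ let $\phi$ be the periodic extension of $\mu^{-1/2}\phi_0(\mu\,\cdot)$ from $[0,1]$. Then $\|\phi'\|_{L^2}=1$ and
\[
\|\phi\|_{L^m}\|\phi''\|_{L^r}=\mu^{1-\frac1m-\frac1r}\,\|\phi_0\|_{L^m}\|\phi_0''\|_{L^r}.
\]
By \eqref{mr} we can fix $\mu$ so that the first term in \eqref{product} is at most $\eta/2$. We then take $\lambda$ large.
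\end{proof}

\subsection{Construction of a Pulse}

\begin{lemma}\label{lem:pulse}
Let $S=a^2\xi\otimes\xi$ be as in Lemma \ref{lem:shear}, let $J=[s,s+\tau]\subset I$ with $\tau>0$, and let $\eta>0$. There are a pulse $\omega$ on $J$ and a smooth symmetric tensor $F$ on $J\times\T$ such that
\begin{gather}
\partial_t\omega-\nu\Delta\omega+\bP\dv(\omega\otimes\omega)=\bP\dv(S+F)\quad\text{on }J\times\T,\label{P1}\\
\|\omega\|_Z+\|F\|_{L^1_JL^1}\leq\eta,\qquad\|\omega\|^2_{L^2_JL^2}\leq\tau\int_{\T}\tr S\dd x+\eta .\label{P2}
\end{gather}
\end{lemma}

\begin{proof}
Let $N\in\mathbb N$, and let $V$ and $\theta$ be given by Lemma \ref{lem:shear} with $N^{-2}$ in place of $\eta$. In this proof the constants in $\lesssim$ may depend on $S$ and $J$, but not on $N$, $V$ or $\theta$.

Fix $\gamma\in C_c^\infty((0,1))$ with $\|\gamma\|_{L^2}=1$, and let $\gamma_\theta$ be the periodic extension of $\theta\gamma(\theta^2\,\cdot)$ from $[0,1]$. For $t\in J$ put
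\[
g(t):=\gamma_\theta\big(N(t-s)/\tau\big),\qquad h(t):=\int_s^t\big(1-g(t')^2\big)\dd t' .
\]
The interval $J$ consists of $N$ periods of $g$, and $g^2$ has average one on each of them. Thus $g$ and $h$ vanish at both endpoints of $J$, $\|g\|_{L^2(J)}^2=\tau$, and
\begin{equation}\label{gh}
|h|\leq\tau/N,\qquad\|g'\|_{L^1(J)}\lesssim N\theta,\qquad\|g\|_{L^\ell(J)}\lesssim\theta^{1-2/\ell}\quad(1\leq\ell\leq\infty).
\end{equation}
With $f:=\bP\dv S$ we define the pulse
\[
\omega(t,x):=g(t)V(x)+h(t)f(x).
\]
By \eqref{V2} and \eqref{gh} with $\ell=\infty,p,1$ we have $\|gV\|_Z\lesssim N^{-2}$. The field $f$ is smooth and independent of $N$. Hence, using \eqref{V1} for the second bound,
\begin{equation}\label{omega}
\|\omega\|_Z\lesssim N^{-1},\qquad\|\omega\|_{L^2_JL^2}\leq\tau^{1/2}\|a\xi\|_{L^2}+O(N^{-1}).
\end{equation}

Let $e:=\partial_t\omega-\nu\Delta\omega+\bP\dv(\omega\otimes\omega)-f$. Since $h'=1-g^2$,
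\[
e=g'V-\nu\Delta\omega+g^2\,\bP\dv(V\otimes V-S)+h\,\bP\dv(gV\otimes f+f\otimes\omega).
\]
We estimate the four terms in this order, using \eqref{gh}, \eqref{CZ} and $m\leq r$:
\begin{align*}
\|e\|_{L^1_JW^{-1,m}}\lesssim{}&N\theta\|V\|_{W^{-1,m}}+\|\omega\|_{L^1_JW^{1,r}}+\|\dv(V\otimes V-S)\|_{W^{-1,m}}\\
&+N^{-1}\big(\|gV\|_{L^1_JL^\infty}+\|\omega\|_{L^1_JL^\infty}\big)\lesssim N^{-1}.
\end{align*}
The field $e$ is smooth and divergence free with zero mean. So $F:=\mathcal Re$ satisfies \eqref{P1}, and $\|F\|_{L^1_JL^1}\lesssim N^{-1}$ by \eqref{CZ}. Since $\tr S=|a\xi|^2$, this bound and \eqref{omega} give \eqref{P2} for large $N$.
\end{proof}

\section{Proof of Proposition \ref{prop}}\label{sec:prop}

Let $(v,R)$ be admissible on $I$, and let $\eta>0$ be a small number to be fixed at the end.

\subsection{Choice of the Perturbation}
The tensor $Q:=|R|\,{\rm Id}-R\in\mathbb L^1$ is positive semidefinite, and
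\[
\bP\dv Q=-\bP\dv R,\qquad\tr Q\leq2d\,|R| .
\]
Lemma \ref{lem:dense} gives intervals $J_j=[s_j,s_j']\subset I$, events $A_j\in\mathscr F_{s_j}$ and tensors $S_j=a_j^2\,\xi_j\otimes\xi_j$, $1\leq j\leq M$, such that
\[
\bar Q:=\sum_{j=1}^M\one_{A_j}\one_{J_j}S_j\qquad\text{satisfies}\qquad\|\bar Q-Q\|_{\mathbb L^1}\leq\eta .
\]
For $j=1,\dots,M$ in turn, let $(\omega_j,F_j)$ be given by Lemma \ref{lem:pulse} for $S_j$, $J_j$ and the tolerance
\[
\eta_j:=\frac\eta M\Big(1+\sum_{i<j}\|\omega_i\|_{L^\infty_IL^\infty}\Big)^{-1}.
\]
We extend $F_j$ by zero outside $J_j$ and set $\omega:=\sum_j\one_{A_j}\omega_j$. Since $\|\omega_j\|_{L^1_IL^\infty}\leq\|\omega_j\|_Z\leq\eta_j$, we have
\begin{equation}\label{small}
\sum_j\big(\|\omega_j\|_Z+\|F_j\|_{L^1_IL^1}\big)\leq\sum_j\eta_j\leq\eta,\qquad\sum_{i\neq j}\|\omega_i\otimes\omega_j\|_{L^1_IL^1}\leq2\eta .
\end{equation}
The process $\omega$ is divergence free, bounded and Lipschitz on $I\times\T$. It is adapted, because $\omega_j(t)=0$ for $t\leq s_j$ and $A_j\in\mathscr F_{s_j}$.

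\subsection{The new Reynolds Stress}
As $\one_{A_j}^2=\one_{A_j}$,
\begin{equation}\label{square}
\omega\otimes\omega=\sum_j\one_{A_j}\,\omega_j\otimes\omega_j+X,\qquad X:=\sum_{i\neq j}\one_{A_i\cap A_j}\,\omega_i\otimes\omega_j .
\end{equation}
We multiply the equation \eqref{P1} for $\omega_j$ by $\one_{A_j}$ and sum over $j$. The pulses vanish at their endpoints, so no jump terms arise, and on $I\times\T$
\[
\partial_t\omega-\nu\Delta\omega+\bP\dv(\omega\otimes\omega)=\bP\dv\Big(\bar Q+\sum_j\one_{A_j}F_j+X\Big).
\]
Adding this to \eqref{Rey}, we see that $v+\omega$ solves \eqref{Rey} with the symmetric predictable stress
\begin{equation}\label{newR}
\widetilde R:=(\bar Q-Q)+\sum_j\one_{A_j}F_j+X+\big[(v+z)\otimes\omega+\omega\otimes(v+z)\big].
\end{equation}

\subsection{Inductive Estimates}
The number $L:=\sup_{t\in I}\E\|v(t)+z(t)\|_{L^1}$ is finite by admissibility and \eqref{boundz}, and it does not depend on $\eta$. The pulses are deterministic, so
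\[
\|(v+z)\otimes\omega\|_{\mathbb L^1}\leq\sum_j\int_I\|\omega_j(t)\|_{L^\infty}\,\E\|v(t)+z(t)\|_{L^1}\dd t\leq L\eta .
\]
With \eqref{small} and \eqref{newR} this gives $\|\widetilde R\|_{\mathbb L^1}\leq(4+2L)\eta$. In particular $(v+\omega,\widetilde R)$ is admissible.

Finally, we integrate the trace of \eqref{square} and use \eqref{P2} and \eqref{small}:
\[
\|\omega\|_{\mathbb L^2}^2\leq\sum_j\mathbb P(A_j)\|\omega_j\|^2_{L^2_IL^2}+2\eta
\leq\|\tr\bar Q\|_{\mathbb L^1}+3\eta\leq2d\,\|R\|_{\mathbb L^1}+(d+3)\eta .
\]
The choice $\eta:=\delta/(d+4+2L)$ gives all three bounds in \eqref{iter}. This proves Proposition \ref{prop}.\qed

\appendix
\section{The Operator $\mathcal R$}\label{app}

For a vector field $f$ let
\[
\mathcal Rf:=\nabla\Delta^{-1}f+(\nabla\Delta^{-1}f)^{\rm T},
\]
where $\Delta^{-1}$ annihilates constants. The tensor $\mathcal Rf$ is symmetric. If $f$ is divergence free with zero mean, then $\dv\mathcal Rf=f$, and hence $\bP\dv\mathcal Rf=f$.

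We use Mikhlin's theorem on the torus in the following form \cite[Theorems 6.2.7 and 4.3.7]{Gra14}. Suppose that $\rho$ is smooth on $\mathbb R^d\setminus\{0\}$ and $|\nabla^i\rho(\zeta)|\leq C_i|\zeta|^{-i}$ for all $i\geq0$. Then the Fourier multiplier with symbol $\rho$, with any value at $\zeta=0$, is bounded on $L^\ell(\T)$ for $1<\ell<\infty$. Apply this to $\bP$, $(1-\Delta)^{-1/2}$, $\partial_j(1-\Delta)^{-1/2}$ and $\mathcal R(1-\Delta)^{1/2}$. It follows that, for $1<\ell<\infty$, the projection $\bP$ is bounded on $W^{-1,\ell}$ and
\begin{equation}\label{CZ}
\|\nabla f\|_{W^{-1,\ell}}\lesssim\|f\|_{L^\ell},\qquad
\|\mathcal Rf\|_{L^\ell}\lesssim\|f\|_{W^{-1,\ell}},\qquad
\|f\|_{W^{1,\ell}}\simeq\|f\|_{L^\ell}+\|\nabla f\|_{L^\ell},
\end{equation}
with constants depending only on $d$ and $\ell$.

\end{document}
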